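\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eqlaw}{\stackrel{\rm law}{=}}
\newcommand{\cvP}{\stackrel{\IP}{\longrightarrow}}

\begin{document}

\title{Stable and Gumbel laws for the Kardar--Parisi--Zhang equation\\ in high dimension at arbitrary disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Kardar--Parisi--Zhang equation driven by a spatially mollified white noise of arbitrary intensity. We prove that the Hopf--Cole solution, averaged against a heat kernel and divided by a constant, is close in law to a one-sided stable variable. The error tends to zero as the dimension grows, uniformly in the intensity and the mollifier, and uniformly as the mollification is removed. The index is determined by the mean square displacement of the directed polymer. When the averaged height has large variance, which we show is the case at large intensity, its law is close to the Gumbel law. This identifies a limit law in the strong coupling regime, in the order of limits where time goes to infinity before the dimension does.
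\end{abstract}

\section{Introduction and main results.}

\subsection{KPZ equation and its regularization.}

The Kardar--Parisi--Zhang (KPZ) equation \cite{KPZ},
\[
\partial_t h=\tfrac12\Delta h+\tfrac12|\nabla h|^2+\xi ,
\]
is the basic model of a random interface growing over $\R^d$. Here $\xi$ is a space-time white noise. For $d\ge3$ the equation has to be regularized, and we adopt the setting of Comets, Cosco and Mukherjee \cite{CCM}. Let $\phi\ge0$ be smooth and radial, with integral one and support in $B(0,\frac12)$. Put $V=\phi\star\phi$, and let $\xi_\e$ be the convolution of $\xi$ in space with $\e^{-d}\phi(\cdot/\e)$. For $\beta>0$, consider
\begin{equation}\label{KPZe}
\partial_t h_\e=\tfrac12\Delta h_\e+\tfrac12|\nabla h_\e|^2-\tfrac12\beta^2V(0)\e^{-2}+\beta\e^{\frac{d-2}2}\xi_\e .
\end{equation}
Then $u_\e=e^{h_\e}$ solves the It\^o equation $\partial_tu_\e=\frac12\Delta u_\e+\beta\e^{(d-2)/2}u_\e\xi_\e$.

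The limit $\e\to0$ is identified in \cite{CCM} in weak disorder, $\beta<\beta_c$. In that phase the spatial averages of $u_\e$ become deterministic \cite{MSZ}. For $\beta>\beta_c$ one expects the \emph{KPZ regime}, with non-Gaussian limit laws; see \cite[Section 1.3]{CCM}. Our aim is to find these laws. We do so for heat kernel averages and for all $\beta$ at once, up to an error that vanishes as $d\to\infty$ and does not deteriorate as $\e\to0$.

\subsection{Main results.}

Let $\rho(t,x)$ be the heat kernel. Fix $\kappa\in(0,\infty)$ and $\kappa'\in(0,\infty]$. Given $t>0$, we start \eqref{KPZe} from the flat condition $u_\e(0,\cdot)=1$ if $\kappa'=\infty$, and from the smoothed droplet $u_\e(0,\cdot)=\rho(\kappa't,\cdot)$ otherwise. We study
\[
U(x)=\int_{\R^d}\rho(\kappa t,x-x')\,u_\e(t,x')\dd x',\qquad \mathfrak H=\log U(0).
\]

Put $T=t/\e^2$. Let $P$ be the law on $[0,T]$ of a Brownian motion $W$ started from $0$ at time $-\kappa T$ and, if $\kappa'<\infty$, conditioned to be at $0$ at time $(1+\kappa')T$. Write $E$ for its expectation, and define
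\[
H(W)=\beta\int_0^T\!\!\int_{\R^d}\phi(W_r-x)\,\xi(r,x)\dd x\dd r,\qquad \mu(\mathrm dW)=e^{H(W)}P(\mathrm dW).
\]
Let $Z$ be the total mass of $\mu$, so that $\mu/Z$ is the polymer measure. By the Feynman--Kac formula and scaling, jointly in $x$,
\begin{equation}\label{FK}
U(x)\eqlaw c(x)\int e^{x\cdot W_0/(\kappa\e T)}\,\mu(\mathrm dW)
\end{equation}
with deterministic $c(x)>0$. We measure how far the disorder spreads the polymer by
\begin{equation}\label{theta}
\frac1\theta=\max_{0\le r\le T}\ \frac{\E\big[Z^{-1}\int|W_r|^2\,\mu(\mathrm dW)\big]}{E|W_r|^2}.
\end{equation}
We will see that $\theta\in(0,1]$.

By the \emph{high-dimensional limit} we mean an arbitrary sequence of parameters $(d,\phi,\beta,t,\e)$ along which $d\to\infty$ and $T\to\infty$. No relation between the parameters is assumed. A statement valid in this limit is therefore uniform: for each accuracy there is $d_0$ such that it holds to that accuracy whenever $d,T\ge d_0$, for all $\phi$ and $\beta$. In particular one may let $\e\to0$ first.

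\begin{theorem}\label{main}
The following hold in the high-dimensional limit.
\begin{itemize}
\item (One point.) There are deterministic constants $a>0$ such that
\begin{equation}\label{stable}
\sup_{\lambda\ge0}\Big|\E\, e^{-\lambda U(0)/a}-e^{-\lambda^\theta}\Big|\longrightarrow0 .
\end{equation}
\item (Several points.) Fix $J$ and $R$. Then \eqref{stable} also holds, with the same $\theta$ and other constants $a$, when $U(0)$ is replaced by $\sum_{j\le J}p_jU(x_j)$. The weights $p_j>0$ and the points $|x_j|\le R\sqrt{t/\theta}$ may vary along the sequence.
\end{itemize}
\end{theorem}

Thus $U$ is asymptotically a one-sided stable field of index $\theta$. The degenerate value $\theta=1$ corresponds to the law of large numbers of weak disorder. The next result describes the polymer behind \eqref{stable}. Let $\gamma$ be the standard Gaussian measure on $\R$, and $W^1$ the first coordinate of $W$.

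\begin{theorem}\label{valleys}
Along a subsequence of any high-dimensional limit, there are $\tau\in[0,1]$ and constants $a>0$ with the following property. For disjoint compact intervals $A_1,\dots,A_n$ of positive length, let $Z_j$ be the $\mu$-mass of the paths with $W^1_{\tau T}\in (E|W^1_{\tau T}|^2/\theta)^{1/2}A_j$. Then
\[
\sup_{\lambda_1,\dots,\lambda_n\ge0}\Big|\E\, e^{-\sum_j\lambda_jZ_j/a}-e^{-\sum_j\gamma(A_j)\lambda_j^\theta}\Big|\longrightarrow0 .
\]
\end{theorem}

These are the statistics of the random energy model: Poisson--Dirichlet weights of index $\theta$, placed at independent Gaussian positions. For the height we obtain the following.

\begin{cor}\label{gumbel}
In the high-dimensional limit, for each $j\ge2$, the $j$-th cumulant of $\mathfrak H$ is
\[
(j-1)!\,\zeta(j)\,(\theta^{-j}-1)+o(\theta^{-j}).
\]
If moreover $\Var\mathfrak H\to\infty$, then $\theta^{-2}\sim 6\pi^{-2}\Var\mathfrak H$, and $(\mathfrak H-\E\mathfrak H)/\sqrt{\Var\mathfrak H}$ converges in law to the Gumbel law normalized to mean zero and variance one.
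\end{cor}

In view of \eqref{theta}, the relation between $\theta$ and the variance is the KPZ scaling relation between displacement and height fluctuations, with its exact amplitude. Our last result shows that the Gumbel case does occur for fixed $d$ and $\beta$. Let $\mathsf G$ be the distribution function of the normalized Gumbel law.

\begin{theorem}\label{largebeta}
For fixed $d,\phi,t$ we have $\lim_{\beta\to\infty}\liminf_{\e\to0}\Var\mathfrak H=\infty$. Consequently, for every $\delta>0$ there is $d_0$ such that, for all $d\ge d_0$, all $\phi$ and all $\beta\ge\beta_0(d,\phi,\delta)$,
\begin{equation}\label{fixedd}
\limsup_{\e\to0}\ \sup_{r\in\R}\Big|\IP\big(\mathfrak H-\E\mathfrak H\le r\sqrt{\Var\mathfrak H}\big)-\mathsf G(r)\Big|\le\delta .
\end{equation}
\end{theorem}

\subsection{Literature remarks and discussion.}

Fluctuation theorems for \eqref{KPZe} in $d\ge3$ have concerned weak disorder. Gaussian limits were proved for small $\beta$ in \cite{MU,DGRZ}, and throughout the $L^2$ region in \cite{CNN}. For lattice polymers, Junk and Lacoin proved that the transition at $\beta_c$ is sharp and obtained near-critical bounds on the free energy \cite{JL1,JL2}. In the KPZ regime, limit laws are known for $d=1$, where they are of Tracy--Widom type \cite{ACQ}. We know of no earlier theorem that identifies a limit law in this regime for $d\ge2$, even approximately.

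The closest results come from mean-field theory. Stable tails and Poisson--Dirichlet weights appear for polymers on trees \cite{DS}, and a Gumbel law holds for the ground state of pure spherical spin glasses \cite{SZ}. M\'ezard and Parisi \cite{MP} predicted one-step replica symmetry breaking for short-range disorder when $d=\infty$. Ben Arous and Kivimae \cite{BK1,BK2} computed the free energy and wandering exponents of elastic manifolds and polymers in that limit. In those works the dimension goes to infinity first and the free energy is computed to leading order in $d$. This does not describe the long-time behavior in any fixed dimension, where two paths can always meet again. Theorem \ref{main} is uniform in $T$ and resolves the fluctuations themselves.

The proof never computes the size of the fluctuations. We normalize by it and use the symmetries of the model. The main step, Proposition \ref{block}, finds a time $\tau$ such that resampling the noise in an arbitrarily short macroscopic window around $\tau$ makes the polymer forget its direction. The noise in this window splits into independent slabs, which yields a Poisson structure. Shear invariance then forces its intensity to be exponential.

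Several ingredients are borrowed. Shear invariance is a standard tool for the Burgers equation \cite{BCK}. That invariance under a random tilt selects exponential intensities goes back to \cite{Lig,RA}. Log-concavity of the disorder given a sampled configuration is used for spin glasses in \cite[Section 5.3]{BM}; Lemma \ref{lc} is a version of this idea, for which we claim no novelty. Lemma \ref{far} is in the spirit of \cite{DH}. Proposition \ref{block} was suggested by the way ultrametricity arises in the nonhierarchical random energy model \cite{BoK}.

We also indicate what is not proved. The parameter $\kappa$ is arbitrary but positive, so the pointwise height $h_\e(t,0)$ is not covered, and the limits $\kappa\to0$ and $d\to\infty$ need not commute. (For the pointwise height, simulations \cite{AOF} give a skewness increasing from $0.53$ at $d=3$ to about $0.67$ at $d=6$. The Gumbel value is $1.14$.) We obtain no rate in $d$. We expect that every $\tau$ works in Theorem \ref{valleys}, and that the variance diverges for every $\beta>\beta_c$, but we prove neither statement here.

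\section{Proof of Theorems \ref{main} and \ref{valleys}.}

Limits in this section are taken along the given sequence of parameters. It suffices to prove the claims along a subsequence of an arbitrary subsequence, so we extract freely. Constants depend only on $\kappa,\kappa'$ and on their indices.

\subsection{The polymer as a Poisson process.}

Under $P$ the coordinates are independent, and $E[W^1_{sT}W^1_{s'T}]=TK(s,s')$, where
\begin{equation}\label{K}
K(s,s')=(\kappa+s)\,\frac{1+\kappa'-s'}{1+\kappa+\kappa'},\qquad 0\le s\le s'\le1 .
\end{equation}
The fraction is read as $1$ if $\kappa'=\infty$. We have $k_0\le K\le1+\kappa$ for some $k_0>0$, and the increments of $W$ have at most the Brownian variance.

Given $\xi$, take a Poisson process of pairs $(W,y)$ with intensity $\mu(\mathrm dW)e^{-y}\dd y$. We call $y$ the \emph{level}, and denote by $(W^*,M)$ the point of highest level. Then $W^*$ is a sample from the polymer measure, and $M=\log Z+G$ with an independent standard Gumbel variable $G$. In particular
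\begin{equation}\label{laplace}
\IP(M\le y)=\E\exp(-e^{-y}Z).
\end{equation}

A \emph{dyadic set} $S\subset[0,1]$ is a finite union of closed intervals with dyadic endpoints. Let $\cF_S$ be generated by the noise at the times $sT$, $s\in S$. Let $\xi^S$ agree with $\xi$ at these times and be an independent white noise at all other times. A superscript $S$ marks objects built from $\xi^S$, with fresh randomness for the Poisson process. The following lemma is proved in the Appendix.

\begin{lemma}\label{lc}
\begin{itemize}
\item[(i)] The functions $\IP(M\le y)$ and $\IP(M\ge y)$ are log-concave in $y$.
\item[(ii)] The vectors $W^*_r$ and $W^*_r-W^*_{r'}$ have log-concave laws.
\item[(iii)] Let $S$ be a dyadic set, $s$ a dyadic time and $\varrho>0$. Let $M'$ be the highest level, in the process built from $\xi^S$, of a path with $|W_{sT}-W^*_{sT}|\le\varrho$. Then $\IP(M-M'\ge y)$ is log-concave in $y$.
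\end{itemize}
\end{lemma}

Let $f$ be the density of $M$ and $m$ its median, and put $\sigma=1/(2f(m))$. The Gumbel density is at most $1/e$, so $\sigma\ge1$. The logarithms of the two functions in (i) are concave, with slopes $\pm1/\sigma$ at $m$. Hence $Y=(M-m)/\sigma$ satisfies
\begin{equation}\label{tails}
\IP(|Y|\ge r)\le e^{-r},\qquad\text{and $Y$ has a density bounded by }1 .
\end{equation}

We now rescale. A path $W$ becomes $\omega_s=W_{sT}/\sqrt{T\sigma}$, $s\in[0,1]$, and a level $y$ becomes $(y-m)/\sigma$. Let $\Pi$ be the rescaled process and $(X,Y)$ its highest point. Let $\cN_L$ be the finite set of its paths with level at least $-L$. For $z,z'\in\R^d$ we write
\[
\la z,z'\ra=\frac{z\cdot z'}d,\qquad \|z\|^2=\la z,z\ra,\qquad c_s=\E\|X_s\|^2=\E (X_s^1)^2 .
\]
A random vector is \emph{$S$-determined} if it is a function of the noise in $S$ and of variables independent of $(\xi,\Pi)$. For instance, any function of $\Pi^S$ is $S$-determined.

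We will use three properties of the model.

\medskip\noindent\emph{Rotations.} The joint law of $\Pi$ and the processes $\Pi^S$ is invariant under $O(d)$.

\medskip\noindent\emph{Finite range.} Suppose that, at all times of a set $D$, every path of one family is at distance at least $h$ from every path of another, where $h\sqrt{T\sigma}>1$. Then the restrictions of $\Pi$ or $\Pi^S$ to the two families use disjoint parts of the noise during $D$. Since $T\sigma\to\infty$, this eventually applies to any fixed $h>0$.

\medskip\noindent\emph{Shears.} For a linear form $\ell(\omega)=\sum_jv_j\cdot\omega_{s_j}$, put $\psi_\ell=\sum_jK(\cdot,s_j)v_j$ and $q(\ell)=\ell(\psi_\ell)$. Translating the noise at each time $sT$ by $\sqrt{T\sigma}\,\psi_\ell(s)$ gives another white noise, with the same $\sigma$-fields $\cF_S$. By the Cameron--Martin formula, its rescaled Poisson process can be taken to be the image of $\Pi$ under
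\begin{equation}\label{shearmap}
(\omega,y)\mapsto\big(\omega-\psi_\ell,\ y+\ell(\omega)-\tfrac12q(\ell)\big).
\end{equation}
Let $Y(\ell)$ be the maximum of $y+\ell(\omega)-\frac12q(\ell)$ over $\Pi$, and $X(\ell)$ the maximizing path. Then
\begin{equation}\label{shear}
\big(X(\ell)-\psi_\ell,\ Y(\ell)\big)\eqlaw(X,Y).
\end{equation}
By conditioning, \eqref{shear} remains true when the $v_j$ are $[0,s]$-determined, provided that $\psi_\ell$ vanishes on $[0,s]$.

\subsection{A priori bounds.}

\begin{lemma}\label{apriori}
\begin{itemize}
\item[(a)] If \eqref{shear} holds for the multiples of $\ell$ and $q(\ell)\le1$, then for $r\ge0$,
\[
\IP\Big(\max_{\cN_L}\ell\ge r\Big)\le e^{L-r^2/2},\qquad \IP(\ell(X)\ge r)\le2e^{-r^2/4}.
\]
\item[(b)] The largest $\frac13$-H\"older norm of a path in $\cN_L$ is bounded in $L^2$ by $C_L$. This holds for each coordinate, and also for the whole path with the norm $\|\cdot\|$. The corresponding norms of $X$ are tight.
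\item[(c)] For $\eta,\alpha>0$ there is $N=N(L,\eta,\alpha)$ such that, for each $s$, with probability at least $1-\alpha$ the set $\{\omega_s:\omega\in\cN_L\}$ is covered by $N$ balls of $\|\cdot\|$-radius $\eta$ centered in that set.
\item[(d)] We have $c_s\le C$, $\|X_s\|^2-c_s\cvP0$ and $\|X_s-X_{s'}\|^2\le C|s-s'|+o_\IP(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\ell(\omega)\ge r$ for some $\omega\in\cN_L$, then $Y(r\ell)\ge r^2/2-L$. So the first bound in (a) follows from \eqref{tails} and \eqref{shear}. The second follows by taking $L=r^2/4$, since $\IP(X\notin\cN_L)\le e^{-L}$.

Consider the largest increment of a given coordinate, over all $\omega\in\cN_L$ and all dyadic intervals of length $2^{-n}$. By (a) and a union bound, its $L^2$ norm is at most $C_L\sqrt{(n+1)2^{-n}}$. Multiplying by $2^{n/3}$ and summing over $n$ gives (b) for one coordinate. Averaging the squares over the coordinates gives the rest.

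Let $g$ be an independent standard Gaussian vector. By (a), $\E\max_{\cN_L\cup\{0\}}g\cdot\omega_s\le C_L\sqrt d$. Sudakov's minoration then bounds the size $N'$ of a maximal $\eta$-separated subset by $\E\sqrt{\log(N'\vee1)}\le C_L/\eta$. This proves (c).

The radius of a rotation invariant log-concave vector in $\R^d$ has variance at most $1/d$ times its squared mean \cite{Bob}. Together with Lemma \ref{lc}(ii) and (a), this gives (d).
\end{proof}

By the shear symmetry, $\log\int e^{vW^1_r}\,\mathrm d\mu-\frac12v^2E|W_r^1|^2$ has the law of $\log Z$. Jensen's inequality gives $\E e^{vW^{*1}_r}\ge\exp(\frac12v^2E|W^1_r|^2)$, and expanding at $v=0$ shows that $\theta\le1$.

The next lemma shows that the paths do spread on the scale we have chosen.

\begin{lemma}\label{far}
There is a function $\alpha(v)$, tending to $0$ as $v\to\infty$, with the following property. For all $s$ and $S$, each of the pairs $(Y,Y(v\omega^1_s))$ and $(Y^S,Y(v\omega_s^1))$ is within $\alpha(v)$, in total variation, of a pair of independent copies of $Y$. Moreover $c_s\ge c_0>0$ for all $s$.
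\end{lemma}

\begin{proof}
For $\ell=v\omega^1_s$, the first coordinate of $\psi_\ell$ is at least $vk_0$ at all times. By \eqref{shear} and Lemma \ref{apriori}(b), with probability tending to one as $v\to\infty$, the paths $X$ and $X^S$ stay in $\{x^1<vk_0/3\}$ while $X(\ell)$ stays in $\{x^1>2vk_0/3\}$. Maxima restricted to these two half-spaces are independent for large $v$. This proves the first claim.

The function $v\mapsto Y(v\omega_s^1)$ is locally Lipschitz. Its derivative is $X_s^1(v\omega^1_s)-vK(s,s)$, which has the law of $X^1_s$. Hence $\E|Y(v\omega^1_s)-Y|\le v\sqrt{c_s}$. Fix $v$ with $\alpha(v)\le\frac14$. By \eqref{tails}, $\IP(|Y(v\omega_s^1)-Y|\le\frac18)\le\frac12$. Thus $\sqrt{c_s}\ge1/(16v)$.
\end{proof}

\subsection{A short time window that decides the direction.}

We extract a subsequence along which three things hold. First, $Y$ converges in law to a distribution function $\Phi$, which is continuous by \eqref{tails}. Second, $c_s$ converges uniformly to some $\bar c_s\in[c_0,C]$; equicontinuity follows from Lemma \ref{apriori}(a). Third, $\E\la X_s,X_s^S\ra^2$ converges for all dyadic $s$ and all dyadic sets $S$.

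We call $S$ \emph{blind} if these last limits vanish for all dyadic $s$, and hence for all $s$. To explain the name, let $\Sigma=\E[X_s\otimes X_s\,|\,\cF_S]$, viewed as an operator on $(\R^d,\la\cdot,\cdot\ra)$. Then $\E\la X_s,X^S_s\ra^2=\E\|\Sigma\|_{\rm HS}^2$. It follows that subsets of blind sets are blind, and that if $S$ is blind then
\begin{equation}\label{blind}
\la z,X_s\ra\cvP0\quad\text{for every $S$-determined $z$ with $\|z\|$ tight.}
\end{equation}
Sets of measure zero are blind, because for them $\E\la X_s,X_s^S\ra^2=c_s^2/d$.

We first show that information about the direction can only come from paths that nearly meet.

\begin{lemma}\label{meet}
Let $S_0\subset S$ be dyadic sets such that the closure $D$ of $S\setminus S_0$ is an interval. Suppose that $S_0$ is blind and $S$ is not. Then for every $\eta>0$ there is a dyadic $s\in D$ with
\[
\limsup\IP\big(\|X_s-X^S_s\|\le\eta\big)>0 .
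\]
\end{lemma}

\begin{proof}
Suppose not, and put $\Delta=X-X^S$. By Lemma \ref{apriori}(b), $\min_D\|\Delta_r\|\ge\eta/2$ with probability tending to one. We will deduce that $S$ is blind.

\smallskip\noindent\emph{Step 1: separation in four coordinates.} Let $\pi$ be the projection on the first four coordinates, and fix $\alpha>0$. Choose $R$ such that, with probability at least $1-\alpha$, the $\frac13$-H\"older norms of $\pi X$ and $\pi X^S$, and all the norms $\|X_r\|$ and $\|X^S_r\|$, are at most $R$. By rotation invariance,
\[
\IP\big(|\pi\Delta_r|\le h,\ \|\Delta_r\|\ge\eta/2\big)\le C(h/\eta)^4 .
\]
Apply this with $h=(1+2R)\eta'$ at the points of a grid of mesh $\eta'^3$ in $D$. The sum of these bounds is $O(\eta')$. So for small $\eta'$, with probability at least $1-2\alpha-o(1)$, the bounds by $R$ hold and $\min_D|\pi\Delta_r|\ge\eta'$.

The four-dimensional paths of H\"older norm at most $R$ form a compact set. Split it into finitely many Borel cells of diameter at most $\eta'/4$ in the supremum norm. On the event just described, $(\pi X,\pi X^S)$ belongs to a pair of cells $(A,A')$ that are at distance at least $\eta'/2$ from each other throughout $D$.

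\smallskip\noindent\emph{Step 2: separated paths are orthogonal.} Fix such a pair of cells and a time $s\in[0,1]$. Let $\zeta$ be the position at time $s$ of the highest path of $\Pi$ with $\pi\omega\in A$. Define $\zeta'$ in the same way from $\Pi^S$ and $A'$. Replace either vector by $0$ if it does not exist or if its norm exceeds $R$. The two vectors use disjoint parts of the noise during $D$, and independent noises outside $S$. They are therefore independent given $\cF_{S_0}$.

Let $\mathsf p$ be the spectral projection of $\E[\zeta\otimes\zeta\,|\,\cF_{S_0}]$ on the eigenvalues larger than $h$. Its rank is at most $R^2/h$, so $\|\mathsf pX_s\|\cvP0$ by \eqref{blind}. Conditional independence gives
\[
\E\la(1-\mathsf p)\zeta,\zeta'\ra^2\le hR^2 .
\]
On the event that $\pi X\in A$, $\pi X^S\in A'$ and the norms are at most $R$, we have
\[
\la X_s,X_s^S\ra=\la(1-\mathsf p)\zeta,\zeta'\ra+\la\mathsf pX_s,X^S_s\ra .
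\]
Since $h$ is arbitrary, $\la X_s,X_s^S\ra$ tends to zero in probability on this event. Summing over the finitely many pairs of cells and letting $\alpha\to0$, we get $\la X_s,X^S_s\ra\cvP0$. All moments of $\|X_s\|$ are bounded, so $S$ is blind.
\end{proof}

\begin{prop}\label{block}
There is $\tau\in[0,1]$ that belongs to arbitrarily short intervals $B$, with dyadic endpoints, such that the closure of $[0,1]\setminus B$ is blind.
\end{prop}

\begin{proof}
Let $\tau$ be the supremum of the dyadic $s$ for which $[0,s]$ is blind. If $\tau=1$, take $B=[s,1]$ with $s$ close to $1$. Otherwise choose dyadic times $t_0\le\tau<t_1<1$, as close together as we wish, such that $S_0=[0,t_0]$ is blind and $S=[0,t_1]$ is not. We claim that
\[
S'=[0,t_0]\cup[t_1,1]
\]
is blind when $t_1-t_0$ is small enough. The idea is that otherwise $S$ and $S'$ would locate two correlated positions of the polymer, although they share only the blind set $S_0$.

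Suppose that $S'$ is not blind, and let $\eta\in(0,1)$. Apply Lemma \ref{meet} to $S_0\subset S$, extract a subsequence, and apply it again to $S_0\subset S'$. We obtain $p>0$ and dyadic times $s\in[t_0,t_1]$, $s'\in[t_1,1]$ such that, along a subsequence,
\begin{equation}\label{two}
\IP\big(\|X_s-X^S_s\|\le\eta\big)\ge p,\qquad \IP\big(\|X_{s'}-X^{S'}_{s'}\|\le\eta\big)\ge p .
\end{equation}

\smallskip\noindent\emph{Step 1: $S$ locates $X_s$ with high probability.} Let
\[
\Gamma=Y-\max\{y:(\omega,y)\in\Pi^S,\ \|\omega_s-X_s\|\le\eta\}.
\]
Then $\Gamma\ge Y-Y^S$, with equality on the first event in \eqref{two}. Choose $L_0$ with $\IP(|Y-Y^S|\ge L_0)\le p/4$. Then
\[
\IP(\Gamma\ge-L_0)\ge1-p/4,\qquad\IP(\Gamma\ge L_0)\le1-3p/4 .
\]
By Lemma \ref{lc}(iii), $\IP(\Gamma\ge r)$ decays exponentially in $r$, uniformly along the sequence. So for large $L$, with probability at least $1-p/4$, some $\omega\in\cN_L^S$ satisfies $\|\omega_s-X_s\|\le\eta$. By Lemma \ref{apriori}(b,c), there are a fixed number $N$ and functions $z_1,\dots,z_N$ of $\Pi^S$, with tight norms, such that
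\begin{equation}\label{list}
\IP\Big(\min_{i\le N}\|X_s-z_i\|\le2\eta\Big)\ge1-p/2 .
\end{equation}

\smallskip\noindent\emph{Step 2: two orthogonality relations.} Put $b=K(t_1,s')/K(t_1,t_1)\ge k_0/(1+\kappa)$, and consider
\[
\ell(\omega)=z_i\cdot(\omega_{s'}-b\,\omega_{t_1}).
\]
By the product form of \eqref{K}, $\psi_\ell$ vanishes on $[0,t_1]$. Also $q(\ell)\le C|z_i|^2$, and $z_i$ is $[0,t_1]$-determined. Lemma \ref{apriori}(a) gives $\ell(X)=O_\IP(\sqrt d)$, and hence
\begin{equation}\label{o1}
\la z_i,X_{s'}\ra-b\la z_i,X_{t_1}\ra\cvP0 .
\end{equation}
Next, $z_i$ is a function of the noise in $S_0$, of $\xi$ in $[t_0,t_1]$, and of fresh randomness. The last two are independent of $(\xi^{S'},\Pi^{S'})$. Applying \eqref{blind} to this pair and to the blind set $S_0$, we get
\begin{equation}\label{o2}
\la z_i,X^{S'}_{s'}\ra\cvP0 .
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.} With probability at least $p/2$, the event in \eqref{list} and the second event in \eqref{two} both occur. Let $i$ achieve the minimum in \eqref{list}. Then \eqref{o1}, \eqref{o2} and Lemma \ref{apriori}(d) give
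\[
\la z_i,X_{t_1}\ra\le C\eta+o_\IP(1).
\]
On the other hand, by Lemmas \ref{apriori}(d) and \ref{far},
\[
\la z_i,X_{t_1}\ra\ge\|X_{t_1}\|^2-\|X_{t_1}\|\big(\|X_{t_1}-X_s\|+2\eta\big)\ge c_0-C\big(\sqrt{t_1-t_0}+\eta\big)-o_\IP(1).
\]
The constants do not depend on $p$ or $N$. This is a contradiction if $t_1-t_0$ and $\eta$ are small.
\end{proof}

\subsection{One point: Proof of \eqref{stable} and of Theorem \ref{valleys}.}\label{sec:one}

Fix $\tau$ as in Proposition \ref{block}. Write $k=K(\tau,\tau)$ and $c=\bar c_\tau$, and let $\nu$ be the centered Gaussian law of variance $c$. For $v\in\R$, abbreviate $Y(v)=Y(v\omega^1_\tau)$ and $X(v)=X(v\omega^1_\tau)$.

\begin{lemma}\label{cond}
Let $S$ be blind and $v\in\R$. The conditional law of $(Y(v),X^1_\tau(v)-vk)$ given $\cF_S$ converges in probability to $\Phi\otimes\nu$.
\end{lemma}

\begin{proof}
Shears preserve $\cF_S$, so it suffices to treat $v=0$. Let $\chi$ be bounded with a bounded continuous derivative, and put $\Psi(v)=\E[\chi(Y(v))\,|\,\cF_S]$. Then
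\[
\Psi'(v)=\E\big[\chi'(Y(v))(X^1_\tau(v)-vk)\,\big|\,\cF_S\big].
\]
By shear invariance, and then by rotation invariance,
\[
\E\Psi'(v)^2=\E\big[\chi'(Y)\chi'(Y^S)X^1_\tau X^{S,1}_\tau\big]=\E\big[\chi'(Y)\chi'(Y^S)\la X_\tau,X^S_\tau\ra\big]\longrightarrow0 .
\]
Thus $\Psi(v)-\Psi(0)\to0$ in $L^2$ for each $v$. But the covariance of $\Psi(0)$ and $\Psi(v)$ equals that of $\chi(Y^S)$ and $\chi(Y(v))$, which is $O(\alpha(v))$ by Lemma \ref{far}. Letting $v\to\infty$ gives $\Var\Psi(0)\to0$. So $Y$ and $Y^S$ are asymptotically independent.

The Gram matrix of $(X_\tau,X^S_\tau)$ for $\la\cdot,\cdot\ra$ converges in probability to $c$ times the identity. Given this matrix and $(Y,Y^S)$, the pair of vectors is uniformly rotated. Hence $(Y,X^1_\tau,Y^S,X^{S,1}_\tau)$ converges in law to $(\Phi\otimes\nu)^{\otimes2}$. The two pairs are i.i.d.\ given $\cF_S$, so the first two moments of any conditional expectation converge as required.
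\end{proof}

For a compact interval $A$ of positive length, define
\[
Y(A,v)=\max\big\{y+v\omega_\tau^1-\tfrac12v^2k:\ (\omega,y)\in\Pi,\ \omega^1_\tau\in A\big\}.
\]

\begin{lemma}\label{slabs}
For disjoint such intervals $A_1,\dots,A_n$ and real $v,y_1,\dots,y_n$,
\[
\IP\big(Y(A_j,v)\le y_j\text{ for all }j\big)\longrightarrow\prod_j\Phi(y_j)^{\nu(A_j-vk)} .
\]
\end{lemma}

\begin{proof}
For $h>0$, take $B$ from Proposition \ref{block} with length at most $h^4$, and let $S$ be the closure of its complement. Call a path \emph{slow} if its first coordinate oscillates by at most $h$ on $B$. Let $F_j$ be the maximum defining $Y(A_j,v)$, restricted to slow paths. Let $F_j'$ be the analogous maximum over slow paths with $\operatorname{dist}(\omega^1_\tau,A_j)\ge3h$.

The two families are at distance at least $h$ during $B$. So $F_j$ and $F'_j$ are independent given $\cF_S$. For small $h$, the same holds for $F_1,\dots,F_n$. We now let $h\to0$ along the sequence, slowly enough that these properties and Lemma \ref{cond} remain valid.

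With probability tending to one, $X(v)$ and all paths in $\cN_L$ are slow, by Lemma \ref{apriori}(b). Also $X^1_\tau(v)$ is either in $A_j$ or at distance at least $3h$ from it, since its limit law is continuous. On this event,
\[
\max(F_j,F'_j)=Y(v),\qquad \{F_j>F_j'\}=\{X^1_\tau(v)\in A_j\}.
\]
By Lemma \ref{cond}, the conditional law of $(\max(F_j,F_j'),\mathbf 1_{F_j>F'_j})$ converges in probability to the product of $\Phi$ and a Bernoulli law with parameter $\nu(A_j-vk)$. Applying Lemma \ref{risks} along almost surely convergent subsequences, we obtain
\[
\IP(F_j\le y_j\,|\,\cF_S)\cvP\Phi(y_j)^{\nu(A_j-vk)} .
\]
Multiply over $j$ and take expectations. Finally, for $L$ large depending on $y_j,A_j,v$, the events $\{F_j\le y_j\}$ and $\{Y(A_j,v)\le y_j\}$ coincide when all paths in $\cN_L$ are slow.
\end{proof}

We can now identify $\Phi$. Put $\Lambda=-\log\Phi$, a continuous function with values in $[0,\infty]$. For $A=[x,x+h]$,
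\[
Y(A,0)+x\le Y(A,1)+k/2\le Y(A,0)+x+h .
\]
By Lemma \ref{slabs},
\[
\nu(A)\,\Lambda(y-x)\le\nu(A-k)\,\Lambda(y-k/2)\le\nu(A)\,\Lambda(y-x-h).
\]
Divide by $\nu(A)$ and let $h\to0$. Since $\nu(A-k)/\nu(A)\to e^{k(x-k/2)/c}$, we find
\[
\Lambda(y-x)=e^{k(x-k/2)/c}\,\Lambda(y-k/2)\qquad\text{for all }x,y .
\]
As $\Phi(0)=\frac12$, this means that
\begin{equation}\label{Phi}
\Phi(y)=\exp\big(-(\log2)\,e^{-\vartheta y}\big),\qquad\vartheta=k/c .
\end{equation}

It remains to relate $\vartheta$ to \eqref{theta}. Fix $s$ and put $k'=K(s,s)$. By rotation invariance and Lemma \ref{apriori}(d), $(Y,X_s^1)$ converges to $\Phi\otimes N(0,\bar c_s)$. On the event $\{Y\ge0,\ X_s^1\ge r\}$ we have $Y(r\omega^1_s/k')\ge r^2/(2k')$. Therefore
\[
\tfrac12\,\IP\big(N(0,\bar c_s)\ge r\big)\le1-\Phi\big(r^2/(2k')\big)\le e^{-\vartheta r^2/(2k')} .
\]
Letting $r\to\infty$ gives $\bar c_s/K(s,s)\le1/\vartheta$, and equality holds at $s=\tau$. Since $1/\theta=\sigma\max_sc_s/K(s,s)$, we conclude that
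\begin{equation}\label{sigmatheta}
\sigma\theta\longrightarrow\vartheta .
\end{equation}

Convergence to the continuous function \eqref{Phi} is uniform. By \eqref{laplace} and \eqref{sigmatheta}, it says that $\E e^{-\lambda Z/a}-e^{-\lambda^\theta}\to0$ uniformly in $\lambda$, with $a=e^m(\log2)^{1/\theta}$. With \eqref{FK}, this proves \eqref{stable}.

Similarly, the probability in Lemma \ref{slabs} with $v=0$ is the joint Laplace transform of the masses $\mu(\omega^1_\tau\in A_j)$ at the arguments $e^{-m-\sigma y_j}$. Since $E|W^1_{\tau T}|^2/\theta\sim T\sigma c$, Theorem \ref{valleys} follows. \qed

\subsection{Several points: end of the proof of Theorem \ref{main}.}

After a rotation, the $x_j$ lie in the span of the last $J$ coordinate vectors. Put $\ell_j(\omega)=x_j\cdot\omega_0/(\kappa\sqrt{t\sigma})$. By \eqref{sigmatheta}, the numbers $q(\ell_j)$ are bounded. By \eqref{FK}, $\sum_jp_jU(x_j)$ has the law of a constant multiple of
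\[
\widehat Z=\sum_j\int e^{\sigma(b_j+\ell_j-q(\ell_j)/2)}\,\mathrm d\mu,\qquad\text{where }\max_jb_j=0 .
\]
Take $J$ copies of $\Pi$, independent given $\xi$. Add $b_j+\ell_j(\omega)-\frac12q(\ell_j)$ to the levels of the $j$-th copy, and let $\widehat\Pi$ be the superposition. Its highest point $(\widehat X,\widehat Y)$ satisfies $\IP(\widehat Y\le y)=\E\exp(-e^{-m-\sigma y}\widehat Z)$.

The process $\widehat\Pi$ has the finite range property. It is invariant under the shears \eqref{shearmap} in the first coordinate, because these leave each $\ell_j$ unchanged. It is also invariant under rotations of the first $d-J$ coordinates, which is enough for the uses of rotation invariance in Lemma \ref{cond}.

By \eqref{shearmap}, each of the $J$ components is a copy of $\Pi$ for a sheared noise, with levels lowered by $|b_j|$ and paths translated by $\psi_{\ell_j}$. This translation is bounded and has zero first coordinate. Hence:
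\begin{itemize}
\item $\widehat Y$ is tight, and its distribution function is $J$-Lipschitz;
\item the H\"older bounds for the first coordinate and the moment bounds of Lemma \ref{apriori} hold, and with them the first claim of Lemma \ref{far};
\item $\|\widehat X_\tau\|^2\cvP c$, and $\la\widehat X_\tau,\widehat X^S_\tau\ra\cvP0$ for every blind $S$, by \eqref{blind}.
\end{itemize}
Lemmas \ref{cond} and \ref{slabs} use nothing else. So every limit law of $\widehat Y$ has the form $\exp(-\widehat\Lambda e^{-\vartheta y})$ with $\widehat\Lambda\in(0,\infty)$ and the same $\vartheta$. By \eqref{sigmatheta}, this is the claim. \qed

\medskip\noindent{\bf Proof of Corollary \ref{gumbel}.}
By \eqref{Phi} and \eqref{sigmatheta}, $\theta(\log Z+G-\log a)$ converges in law to a standard Gumbel variable. By \eqref{tails}, all moments converge. For $j\ge2$, the $j$-th cumulant of $G$ is $(j-1)!\,\zeta(j)$, and cumulants add for independent variables. This gives the first claim. If the variance diverges, then $\theta\to0$, so $\theta G\to0$ in $L^2$ and the second claim follows. \qed

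\section{Proof of Theorem \ref{largebeta}.}

In this section constants may also depend on $d$ and $\phi$, and we take $\beta,T\ge1$. By \eqref{tails}, $\Var\mathfrak H\ge\sigma^2/12-\pi^2/6$. So we must show that $p=1/(2\sigma)$ is small. Since $\E e^{pG}\ge1$, the bound \eqref{tails} also gives
\begin{equation}\label{frac}
\log\E Z^p\le\log\E e^{pM}\le pm+\log2\le p\,\E\log Z+2 .
\end{equation}

We first bound the left side from below. Choose $r_0$ with $V\ge V(0)/2$ on $B(0,2r_0)$. The event $\mathcal B=\{\sup_r|W_r|\le r_0\}$ has $P(\mathcal B)\ge e^{-CT}$. By Jensen's inequality, $\log Z\ge E[H\,|\,\mathcal B]-CT$. The variable $E[H\,|\,\mathcal B]$ is a centered Gaussian with variance at least $\beta^2V(0)T/2$. Thus
\begin{equation}\label{lower}
\log\E Z^p\ge p^2\beta^2V(0)T/4-CpT .
\end{equation}

Next we bound $\E\log Z$ from above. The droplet measure $P$ has a bounded density with respect to the flat one, so we may take $\kappa'=\infty$. Cut $[0,T]$ into $N=\lceil b\beta T\rceil$ steps of length $\delta_0=T/N$, where $b$ is a large constant. Let $w(W)$ be the step function equal, on each step, to the point of $\sqrt{\delta_0}\,\mathbb Z^d$ nearest to the position of $W$ at the start of the step. Write
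\[
Z=\sum_we^{H(w)}R_w,\qquad R_w=E\big[e^{H(W)-H(w)};\,w(W)=w\big].
\]
Since $V(0)-V(x)\le C|x|^2$, the variance of $H(W)-H(w(W))$ is at most $C\beta^2\delta_0^2\sum_{i\le N}(1+O_i^2)$. Here the $O_i$ are the oscillations of $W$ on the steps, divided by $\sqrt{\delta_0}$. They are i.i.d.\ with Gaussian tails. For large $b$, the Cauchy--Schwarz inequality gives $\E R_w\le C^NP(w(W)=w)^{1/2}$.

Let $r\in(0,\frac12]$. The Gaussian decay of the increments gives $\sum_wP(w(W)=w)^{r/2}\le C_r^N$. By subadditivity of $x\mapsto x^r$, and the Cauchy--Schwarz and Jensen inequalities,
\[
\E Z^r\le\sum_w\big(\E e^{2rH(w)}\big)^{1/2}(\E R_w)^r\le e^{r^2\beta^2V(0)T}C_r^N .
\]
Hence $\E\log Z\le r\beta^2V(0)T+C_r\beta T$. Combining this with \eqref{frac} and \eqref{lower}, we get
\[
\limsup_{T\to\infty}p\le4r+C_r/\beta .
\]
Letting $\beta\to\infty$ and then $r\to0$ proves the first claim.

If \eqref{fixedd} failed for arbitrarily large $d$, we could choose a high-dimensional limit along which $\Var\mathfrak H\to\infty$ and the distance to $\mathsf G$ exceeds $\delta$. This would contradict Corollary \ref{gumbel}. \qed

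\appendix
\section{Appendix.}

\noindent{\bf Proof of Lemma \ref{lc}.}
Replace $W$ in the definition of $H$ by its step function approximation on the grid $2^{-n}T\mathbb Z$, and call the result $H_n$. By dominated convergence, $\E\int|e^{H_n}-e^H|\,\mathrm dP\to0$. So the variables in the lemma converge in law as $n\to\infty$. Log-concavity of laws, of distribution functions and of survival functions passes to weak limits. It is thus enough to treat $H_n$, with $n$ so large that the grid contains the relevant dyadic times. Non-dyadic times in (ii) follow by continuity of the paths.

Let $x$ be the vector of positions at the grid times. Under $P$ it has density $Ce^{-Q(x)}$, where $Q(x)=\frac12x\cdot\mathsf Ax$ and $\mathsf A$ is positive definite. The pair $(H_n,H_n^S)$ is a continuous Gaussian field, jointly stationary in $x$.

The function $\exp(-C\int e^{H_n(x)-y-Q(x)}\dd x)$ is jointly log-concave in $(H_n,y)$. So \eqref{laplace} and Pr\'ekopa's theorem show that $\IP(M\le y)$ is log-concave.

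Now let $x$ be the highest path, and set
\[
\eta=H_n(x+\cdot),\qquad\eta'=H_n^S(x+\cdot),\qquad b=M+Q(x).
\]
Given the noise, $(x,M)$ has density $Ce^{H_n(x)-Q(x)-M}\exp(-e^{-M}Z)$. By stationarity, $(x,b,\eta,\eta')$ therefore has density
\[
C\exp\Big(\eta(0)-b-C\int e^{\eta(z)-b-Q(z)-x\cdot\mathsf Az}\dd z\Big)
\]
with respect to the product of Lebesgue measure and the Gaussian law of $(H_n,H_n^S)$. This density is log-concave. Gaussian measures are log-concave \cite{Bor}, so the joint law is log-concave. This proves (ii).

A concave function of a log-concave random element has a log-concave survival function. This applies to $M=b-Q(x)$, which completes (i). It also applies to
\[
\Gamma_0=b-\log\Big(C\int_{|z_{sT}|\le\varrho}e^{\eta'(z)-Q(z)-x\cdot\mathsf Az}\dd z\Big).
\]
Finally, $M-M'=\Gamma_0-G'$ with an independent standard Gumbel variable $G'$. Convolution with a log-concave density preserves log-concavity, which gives (iii). \qed

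\begin{lemma}\label{risks}
For each $n$, let $F_n,F_n'$ be independent variables in $[-\infty,\infty)$. Suppose that $(\max(F_n,F'_n),\mathbf 1_{F_n>F'_n})$ converges in law to the product of a continuous distribution $\Phi$ on $\R$ and a Bernoulli law with parameter $p\in(0,1)$. Then $\IP(F_n\le y)\to\Phi(y)^p$ for every $y$.
\end{lemma}

\begin{proof}
Let $(F,F')$ be a subsequential limit in $[-\infty,\infty)^2$. Its coordinates are independent, with distribution functions satisfying $\Phi_1\Phi_2=\Phi$. So $\Phi_1$ and $\Phi_2$ are continuous where $\Phi>0$. A common atom would be an atom of $\Phi$, hence $\IP(F=F')=0$ and the indicator also passes to the limit. This gives $\Phi_2\dd\Phi_1=p\dd\Phi$, that is, $\mathrm d\log\Phi_1=p\dd\log\Phi$ on $\{\Phi>0\}$. Integrating from $+\infty$ yields $\Phi_1=\Phi^p$ there, and monotonicity extends this to all $y$.
\end{proof}

\end{document}
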